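\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{invariant}{Invariant}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Insert}{\textnormal{\texttt{insert}}}
\newcommand{\Phase}{\textnormal{\texttt{phase}}}
\newcommand{\Trial}{\textnormal{\texttt{trial}}}
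\newcommand{\kMeans}{\textsc{$k$-Means}}
\newcommand{\kMedian}{\textsc{$k$-Median}}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}}

\title{Local Search for Clustering in Near-linear Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Jin, Lou and Lu showed that local search approximates \kzC{} on an $m$-edge graph within a constant factor in time $m^{1+o(1)}$. They deduced an $O(c)$-approximation for Euclidean \kMeans{} in time $\widetilde O(dn^{1+1/c}\log\Delta)$. We give a short, self-contained proof of their theorem, with the same approximation ratio for every $z$ and with running time $O(m\log^6 n)$.

The search runs in $O(\log n)$ phases. Each phase chooses at random, in advance, which centers may be swapped out, and measures distances as if they were already gone. Distance estimates then only decrease, and Dijkstra's algorithm with slightly stretched edge lengths is enough to maintain them.
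\end{abstract}

\section{Introduction}

In Euclidean \kMeans{} we are given a set $X\subseteq\R^d$ of $n$ points, and we look for a set $C$ of $k$ centers that minimizes
\[
\sum_{x\in X}\min_{c\in C}\|x-c\|_2^2 .
\]
Replacing the square by a $z$-th power gives \kzC{}, and $z=1$ is \kMedian{}. In a general metric, a constant approximation needs quadratic time when $k$ is proportional to $n$ \cite{MP04}. Euclidean inputs can be handled faster by building a sparse spanner \cite{HIS13} and clustering its shortest-path metric. The heart of the matter is therefore to cluster a graph in time close to its size.

\paragraph{Fast clustering on graphs.}
Thorup \cite{Tho04} did this for \kMedian{}. For general $z$ there are two known routes. One is the recursive greedy algorithm of Mettu and Plaxton \cite{MP03}, in the simplified form of Dupr\'e la Tour and Saulpic \cite{DS24}. Forster, Nazari, Rao and Skarlatos \cite{FNRS26} implement it in near-linear time. Their result rests on the analysis of the recursive greedy, on Cohen's ball-size estimates \cite{Coh97}, and on the dynamic shortest-path structure of G\'orkiewicz and Karczmarz \cite{GK25}. Its ratio is an unoptimized constant.

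\paragraph{Local search for clustering.}
The other route is the $1$-swap local search of Jiang, Jin, Lou and Lu \cite{JJLL25}. It gives small explicit ratios, close to those of the classical swap analysis \cite{AGK04,GT08}. Making it fast, however, takes a hopset \cite{EN19}, a fully dynamic structure for nearest and second-nearest centers, and a swap rule that weighs each improvement against its update time. We show that all three can be dropped.

\subsection{Our results}

We reprove the two main theorems of \cite{JJLL25}. Throughout, $z\ge1$ is a constant, and ``with high probability'' means with probability at least $1-n^{-\gamma}$ for any prescribed constant $\gamma$.

\begin{theorem}[Euclidean \kMeans{}; see Corollary~\ref{cor:euclid}]\label{thm:euclid}
Let $c\ge1$ be a constant. For $n$ points in $\R^d$ with aspect ratio $\Delta$, an $O(c)$-approximation to \kMeans{} can be computed with high probability in time $\widetilde O(dn^{1+1/c}\log\Delta)$.
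\end{theorem}

\begin{theorem}[Clustering on graphs; see Section~\ref{sec:graphs}]\label{thm:graph}
Let $\delta>0$ be a constant. On a connected undirected graph with $n$ vertices, $m$ edges and nonnegative weights, an $(\alpha_z+\delta)$-approximation to \kzC{} can be computed with high probability in worst-case time $O(m\log^6 n)$. Here $\alpha_z$ is the constant defined in Section~\ref{sec:prelim}. In particular, $\alpha_1=6$ and $\alpha_2=44+16\sqrt7\approx86.33$.
\end{theorem}

The constant $\alpha_z$ is exactly that of \cite[Corollary~5.1]{JJLL25}; see Remark~\ref{rem:alpha}. The proof of Theorem~\ref{thm:graph} uses no outside result beyond textbook algorithms and inequalities. Theorem~\ref{thm:euclid} also uses locality-sensitive hashing \cite{AI06} to build the spanner, as in \cite{JJLL25}. Table~\ref{tab} compares the known proofs.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
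\toprule
reference & ratio & running time & tools\\
\midrule
\cite{JJLL25} & $\alpha_z+\delta$ & $m\,2^{O(\sqrt{\log n\log\log n})}$ & hopsets, fully dynamic nearest centers\\
\cite{DS24,FNRS26} & $O(1)$ & $\widetilde O(m\log\Delta)$ & recursive greedy, \cite{Coh97}, \cite{GK25}\\
Theorem~\ref{thm:graph} & $\alpha_z+\delta$ & $O(m\log^6 n)$ & Dijkstra's algorithm\\
\bottomrule
\end{tabular}
\caption{Fast algorithms for \kzC{} on graphs, for general $z$.}\label{tab}
\end{table}

\subsection{Technical contributions}

\paragraph{Local search without deletions.}
The awkward half of a swap is the deletion. It raises distances, and pricing it requires second-nearest centers. We avoid both problems by working in phases. A phase puts each current center in a set $R$ with a small probability $\eps$, and only centers of $R$ may be swapped out. It keeps a single label per vertex, which estimates the distance to the centers \emph{outside} $R$, including those swapped in so far. This label bounds what the vertex pays if its center is removed, so a removal requires no update at all.

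The restriction to $R$ loses little. The classical analysis tests $k$ swaps and reroutes each displaced vertex to a specific other center. Each test swap is permitted with probability $\eps$, and each rerouting then survives with probability $1-\eps$. A phase therefore removes a constant fraction of the cost in expectation, until the target ratio is reached.

\paragraph{Maintaining the labels.}
To insert a center, we run Dijkstra's algorithm from it with stretched edge lengths, visiting only vertices whose label improves. We repeat with smaller and smaller stretch until the visited volume fails to double. At least half of the last volume was visited before, so its labels have dropped noticeably, and this pays for the work. The stretch never exceeds $1+\eps$, so errors do not accumulate along paths and no hopset is needed.

\paragraph{What is borrowed.}
The test swaps are those of \cite{AGK04,KMN04,GT08}. Drawing candidates by $D^z$-sampling \cite{AV07} and analyzing them near optimal centers follows Lattanzi and Sohler \cite{LS19}. From \cite{JJLL25} we take the idea of racing several candidates, so that the winner pays for the losers, and the idea of charging work to multiplicative drops in labels. They also price a deletion by distances to subsets of the centers, though they use $O(\log n)$ subsets and update them under deletions. Geometrically decreasing thresholds are familiar from submodular maximization \cite{BV14}.

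A data structure with the guarantees we need was first given in \cite{GK25}, by a different method that also compares volumes. Section~\ref{sec:DS} is a shorter construction for our special case. It combines ball growing \cite{Awe85} with labels that are smooth in the sense of \cite{RHM22}.

\subsection{Further related works}

The greedy algorithms of \cite{MP03,DS24,FNRS26} order the centers so that every prefix is a constant approximation. Neither our algorithm nor that of \cite{JJLL25} has this property. For graphs of hop-diameter $\beta$, \cite{JJLL25} also prove the intermediate bound $O(m\beta\log^5n)$; ours corresponds to $\beta=\log n$ and holds for all graphs. In polynomial time much better ratios are known, such as $4.9+\eps$ for metric \kMeans{} \cite{ACC26}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Clustering on graphs.}
Let $G=(V,E,w)$ be a simple connected undirected graph with shortest-path distance $\dist$, and let $1\le k<n$. A solution is a set $C$ of $k$ vertices. Its cost is $\cost(C)=\sum_{v\in V}\dist(v,C)^z$, and $\OPT$ is the least cost of a solution. We write $x^+=\max(x,0)$ and $\dist(v,\emptyset)=\infty$. Arithmetic on reals takes unit time.

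\medskip
\noindent{\bf The approximation ratio.}
The function
\[
h(t)=3-(2t)^z-2(1+2t)^z
\]
is strictly decreasing for $t\ge0$, with $h(0)=1$ and $h(1)<0$. Let $t_z$ be its root, and put $\alpha_z=t_z^{-z}$.

\begin{remark}\label{rem:alpha}
For $\lambda>0$, convexity gives $(1+2t)^z\le(1+1/\lambda)^{z-1}+(1+\lambda)^{z-1}(2t)^z$, with equality at $\lambda=1/(2t)$. Substituting this in $h(t_z)=0$ shows that
\[
\alpha_z=\min_\lambda\frac{2^{z+1}(1+\lambda)^{z-1}+2^z}{3-2(1+1/\lambda)^{z-1}},
\]
where $\lambda$ ranges over the values with positive denominator. This is the constant $\alpha_z^*$ of \cite{JJLL25}.
\end{remark}

\noindent{\bf Preprocessing.}
Sections~\ref{sec:DS} and~\ref{sec:LS} work under the following assumption. The routine reduction to it is proved in Appendix~\ref{app:weights}.

\begin{assumption}[Edge weights]\label{ass}
All weights are at least $1$, and all distances are at most a known bound $U=n^{O(1)}$.
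\end{assumption}

\begin{proposition}[Removing Assumption~\ref{ass}]\label{prop:weights}
Fix constants $\alpha\ge1$ and $0<\eta\le1$. In time $O(m\log n)$ one can either find a solution of cost $0$, or compute new weights that satisfy Assumption~\ref{ass} and for which every $\alpha$-approximate solution is $(1+\eta)^z\alpha$-approximate for the original weights.
\end{proposition}

\section{Data Structure for Local Search}\label{sec:DS}

Fix a constant $0<\eps\le1/2$. The data structure holds a set $P\subseteq V$ of \emph{sources}, which only grows, and a \emph{label} $\ell(v)$ for each vertex. It is initialized from a possibly empty set $P$ by computing $\ell(v)=\min(U,\dist(v,P))$ with Dijkstra's algorithm. The following then holds.

\begin{invariant}\leavevmode
\begin{enumerate}[label=\textbf{\Alph*.},nosep]
\item $\ell(v)\ge\min(U,\dist(v,P))$ for every vertex $v$, and $\ell(p)=0$ for every $p\in P$.
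\item $\ell(v)\le\ell(u)+(1+\eps)\,w(u,v)$ for all adjacent vertices $u$ and $v$.
\end{enumerate}
\end{invariant}

\noindent Summing Invariant~B along a shortest path gives
\begin{equation}\label{eq:label}
\ell(v)\le(1+\eps)\,\dist(v,p)\qquad\text{for all }v\in V\text{ and }p\in P.
\end{equation}
The only operation is \Insert{}, shown in Figure~\ref{fig:insert}. It uses the parameters
\[
L=\lceil\log_2(2m)\rceil,\qquad \rho=(1+\eps)^{1/L},\qquad \sigma_j=\rho^{L-j}.
\]
The \emph{volume} of an insertion is the sum of $\vol_j$ over its passes.

\begin{figure}[h]
\begin{mdframed}
Operation $\Insert(p)$
\begin{enumerate}[nosep]
\item If $p\in P$, stop. Otherwise add $p$ to $P$ and set $\ell(p)\gets0$.
\item For $j=0,1,2,\dots$, run \emph{pass} $j$:
\begin{enumerate}[nosep]
\item Start a priority queue containing only $p$. While it is nonempty, extract a vertex $u$ of least label. For each edge $(u,v)$ with $\ell(u)+\sigma_jw(u,v)<\ell(v)$, lower $\ell(v)$ to this value and put $v$ in the queue.
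\item Let $\vol_j$ be the total degree of the vertices extracted in this pass. If $j\ge1$ and $\vol_j\le2\vol_{j-1}$, stop.
\end{enumerate}
\end{enumerate}
\end{mdframed}
\caption{The operation \Insert{}.}\label{fig:insert}
\end{figure}

\begin{lemma}[\Insert{}]\label{lem:insert}
Insertions preserve Invariants~A and~B and never raise a label. An insertion of volume $x$ makes $O(x)$ label changes and takes time $O(1+x\log n)$. Every insertion has volume at most $6m$, and every sequence of insertions has total volume $O(m\log^2n)$.
\end{lemma}

\begin{proof}
As in Dijkstra's algorithm, a pass extracts each vertex at most once and does not change its label afterwards. This gives the bounds on label changes and time, and shows that $1\le\vol_j\le2m$. The volumes more than double until the last pass. Hence they sum to at most $6m$, and the last pass has $j\le L$. In particular, $1\le\sigma_j\le1+\eps$ in every pass.

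Each new label is at least the length of a path from $p$, so Invariant~A is preserved. For Invariant~B, consider an edge $(u,v)$. If a pass extracts $u$, it leaves $\ell(v)\le\ell(u)+\sigma_jw(u,v)$. If it does not, then $\ell(u)$ is unchanged and $\ell(v)$ has not risen.

It remains to bound the total volume. Let $\ell_j$ denote the labels after pass $j$, and suppose that pass $j$ is not the last. We claim that each vertex $v$ extracted in pass $j$ is extracted again in pass $j+1$, with $\ell_{j+1}(v)\le\ell_j(v)/\rho$. This is clear for $p$, and we use induction on the order of extraction. Any other $v$ has $\ell_j(v)=\ell_j(u)+\sigma_jw(u,v)>0$ for some $u$ extracted earlier. By induction $u$ is extracted in pass $j+1$, so
\[
\ell_{j+1}(v)\le\ell_j(u)/\rho+\sigma_{j+1}w(u,v)=\ell_j(v)/\rho .
\]
The label of $v$ thus falls in pass $j+1$, so $v$ is extracted. This proves the claim.

Positive labels lie in $[1,U]$. Over the whole sequence, a vertex is therefore extracted in a non-final pass at most $\log_\rho U=O(\log^2n)$ times, plus at most $L$ times during its own insertion. So the non-final passes have total volume $O(m\log^2n)$. Each final pass has at most twice the volume of the pass before it.
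\end{proof}

\section{Local Search for the \texorpdfstring{\kzC{}}{(k,z)-Clustering} Problem}\label{sec:LS}

This section proves the following theorem.

\begin{theorem}[Local search]\label{thm:LS}
Let $\delta>0$ be a constant, and suppose that Assumption~\ref{ass} holds. Starting from any solution, $O(\log n)$ successive calls of \Phase{} (Figure~\ref{fig:phase}) give an $(\alpha_z+\delta)$-approximate solution with high probability. They take worst-case time $O(m\log^6n)$.
\end{theorem}

Since $h\big((\alpha_z+\delta)^{-1/z}\big)>0$, we can fix a constant $0<\eps\le1/2$ so small that
\begin{equation}\label{eq:eps}
h\big((\alpha_z+\delta)^{-1/z}\big)\ \ge\ 9\eps+2^z\big((1+\eps)^{z+1}-1\big)+2\cdot5^z\eps .
\end{equation}
The remaining parameters are
\[
q=\big\lceil\log_2(2n/\eps^2)\big\rceil,\qquad
\mu=\frac{\eps^2(\eps/2)^{z+1}}{q},\qquad
s=\Big\lceil\frac1\mu\ln\frac{n+q}{\eps^2}\Big\rceil=O(\log^2n).
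\]

Consider a phase that starts from a solution $C$. Let $a(v)=\dist(v,C)$ and $A=\cost(C)$, and partition $V$ into clusters $V(c)$, $c\in C$, by nearest center. These stay fixed during the phase. As the labels change, the phase keeps track of
\[
\Phi=\sum_{v\in V}\min(a(v),\ell(v))^z
\qquad\text{and}\qquad
\loss(c)=\sum_{v\in V(c)}\big(\ell(v)^z-a(v)^z\big)^+ .
\]
Thus $\Phi$ estimates the cost if no center of $C$ is removed, and $\loss(c)$ estimates the price of removing $c$. Neither ever increases. The two terms belonging to a vertex satisfy
\begin{equation}\label{eq:split}
\min(a(v),\ell(v))^z+\big(\ell(v)^z-a(v)^z\big)^+=\ell(v)^z .
\end{equation}

\begin{figure}[h]
\begin{mdframed}
Procedure $\Phase(C)$
\begin{enumerate}[nosep]
\item Put each center of $C$ in $R$ independently with probability $\eps$, and call the centers of $R$ \emph{available}. Initialize the labels with $P=C\setminus R$. Set $C'\gets C$.
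\item For $\tau=A/2,A/4,\dots,A/2^q$, run a \emph{stage}: repeat the following \emph{round} until it fails.
\begin{enumerate}[nosep]
\item Draw $s$ vertices independently, choosing $p$ with probability $a(p)^z/A$.
\item For $W=1,2,4,\dots$, run $\Trial(p)$ for each drawn $p$ for at most $W$ steps, undoing its changes each time. Stop when a trial succeeds or all trials have finished.
\item If a trial succeeded, with pair $(p,c)$, then run $\Insert(p)$ permanently, replace $c$ by $p$ in $C'$, and make $c$ unavailable. Otherwise the round fails.
\end{enumerate}
\item Return $C'$.
\end{enumerate}
\medskip
Subroutine $\Trial(p)$
\begin{enumerate}[nosep]
\item Run $\Insert(p)$, and let $\gain(p)$ be the resulting decrease of $\Phi$.
\item Let $c$ be an available center whose loss is now least. \emph{Succeed} with the pair $(p,c)$ if such a center exists and $(1-\eps)\,\gain(p)-\loss(c)\ge\tau$.
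\end{enumerate}
\end{mdframed}
\caption{One phase of the local search.}\label{fig:phase}
\end{figure}

\subsection{The cost and running time of a phase}

Let $b(v)=\min(U,\dist(v,C\setminus R))$ be the initial label of $v$. Since $b(v)\ge a(v)$, we have $\Phi=A$ at the start. Let $\Gamma$ be the total decrease of $\Phi$ during the phase, which is the sum of the gains of the swaps performed.

\begin{lemma}[\Phase{}]\label{lem:phase}
A phase returns a solution of cost at most $A-\eps\Gamma$, in worst-case time $O(m\log^5n)$.
\end{lemma}

\begin{proof}
A swapped-in vertex $p$ has $a(p)>0$ and positive gain, so it is new and $|C'|=k$. At the end of the phase $P\subseteq C'$, so $\dist(v,C')\le\ell(v)$ by Invariant~A. If the center of $v$ was not removed, then also $\dist(v,C')\le a(v)$. By \eqref{eq:split},
\[
\cost(C')\le\Phi+\sum_{c\text{ removed}}\loss(c).
\]
When $c$ was swapped for $p$, its loss was at most $(1-\eps)\gain(p)$, and it has not grown since. Hence $\cost(C')\le(A-\Gamma)+(1-\eps)\Gamma=A-\eps\Gamma$.

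For the running time, keep the available centers in a balanced search tree ordered by loss. A label change affects one term of $\Phi$ and one term of one loss. So a trial whose insertion has volume $x$ takes $O((1+x)\log n)$ steps, and it can be undone in the same time from a log of its writes. A vertex is drawn in time $O(\log n)$ using prefix sums.

Suppose that a round is won by a trial with $T$ steps. Then it stops with $W<2T$, so it takes time $O(s(T+\log n))$. The winning insertions are exactly the permanent ones, and there are at most $k$ of them. By Lemma~\ref{lem:insert}, all successful rounds together take time $O(sm\log^3n)$. There are $q$ failed rounds, and each takes time $O(sm\log n)$.
\end{proof}

\subsection{The test swaps have a large margin}

Fix an optimal solution $C^*=\{c_1^*,\dots,c_k^*\}$ with clusters $V_1^*,\dots,V_k^*$, and put
\[
a^*(v)=\dist(v,C^*),\qquad \OPT_i=\sum_{v\in V_i^*}a^*(v)^z,\qquad A_i=\sum_{v\in V_i^*}a(v)^z .
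\]
Let $\pi(i)$ be a center of $C$ nearest to $c_i^*$. We give each index $i$ a \emph{partner} $c_i\in C$ so that
\begin{enumerate}[label=(P\arabic*),nosep]
\item each center is the partner of at most two indices, and
\item $\pi(j)\ne c_i$ whenever $j\ne i$.
\end{enumerate}
If $i$ is the only index mapped to $\pi(i)$, take $c_i=\pi(i)$. Say that $r$ indices remain. Then $r$ centers are not yet partners, and at most $r/2$ of them lie in the image of $\pi$. Distribute the remaining indices among the other centers, at most two to each.

The $i$-th test swap replaces $c_i$ by a vertex near $c_i^*$. Define
\[
B_i=(1+\eps)^{z+1}2^z\,\OPT_i,\qquad
\Lambda_i=\sum_{v\in V(c_i)\setminus V_i^*}\big(b(v)^z-a(v)^z\big),\qquad
M_i=(1-\eps)A_i-B_i-\Lambda_i .
\]
Here $B_i$ will bound the new cost of $V_i^*$, and $\Lambda_i$ bounds the price of rerouting the other vertices of $V(c_i)$. We call $M_i$ the \emph{margin} of $i$. The total margin of the permitted test swaps is
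\[
M=\sum_{i:\,c_i\in R}M_i^+ .
\]
It depends only on $C$ and $R$. Since $\Lambda_i\ge0$, we have $M_i\le A_i$ and $M\le A$.

\begin{lemma}[Expected margin]\label{lem:margin}
If $A\ge(\alpha_z+\delta)\OPT$, then $\E[M]\ge4\eps^2A$.
\end{lemma}

\begin{proof}
Let $\hat c_i$ be a center of $C\setminus\{c_i\}$ nearest to $c_i$. Let $\calE_i$ be the event that $c_i\in R$ and $\hat c_i\notin R$; for $k=1$, omit the second condition. Then $\Pr[\calE_i]\ge\eps/2$.

Take $v\in V(c_i)\cap V_j^*$ with $j\ne i$. By (P2) we have $\pi(j)\ne c_i$, so the triangle inequality gives
\begin{align*}
\dist(v,\pi(j))&\le a^*(v)+\dist(c_j^*,c_i)\le a(v)+2a^*(v),\\
\dist(v,\hat c_i)&\le a(v)+\dist(c_i,\pi(j))\le3a(v)+2a^*(v).
\end{align*}
Given $\calE_i$, the center $\hat c_i$ is outside $R$, and $\pi(j)$ is in $R$ with probability at most $\eps$. Therefore
\[
\E\big[b(v)^z-a(v)^z\bigm|\calE_i\big]\le\big(a(v)+2a^*(v)\big)^z-a(v)^z+\eps\big(3a(v)+2a^*(v)\big)^z .
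\]
The right side is nonnegative, and by (P1) each $v$ occurs in at most two of the sums $\Lambda_i$. With $t=(\OPT/A)^{1/z}\le1$, Minkowski's inequality yields
\[
\sum_i\E[\Lambda_i\mid\calE_i]\le2\big((1+2t)^z-1+5^z\eps\big)A .
\]
Also $\sum_iA_i=A$ and $\sum_iB_i=(1+\eps)^{z+1}(2t)^zA$. Since $t\le(\alpha_z+\delta)^{-1/z}$ and $h$ is decreasing, \eqref{eq:eps} gives
\[
\sum_i\E[M_i\mid\calE_i]\ge\Big(h(t)-\eps-2^z\big((1+\eps)^{z+1}-1\big)-2\cdot5^z\eps\Big)A\ge8\eps A .
\]
Finally, $\E[M]\ge\sum_i\Pr[\calE_i]\,\E[M_i^+\mid\calE_i]\ge\frac\eps2\sum_i\E[M_i\mid\calE_i]\ge4\eps^2A$.
\end{proof}

\subsection{A phase collects a constant fraction of the margin}

The candidates for the $i$-th test swap are the vertices of
\[
Q_i=\Big\{p\in V_i^*\ :\ (1+\eps)^z\sum_{v\in V_i^*}\dist(v,p)^z\le B_i\Big\}.
\]
Let $\Gamma_i$ be the total decrease, over the whole phase, of the terms of $\Phi$ that belong to $V_i^*$. Thus $\sum_i\Gamma_i=\Gamma$.

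\begin{lemma}[Candidates]\label{lem:cand}
Suppose that $M_i>0$.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item We have $\sum_{p\in Q_i}a(p)^z\ge(\eps/2)^{z+1}A_i$.
\item In any round in which $c_i$ is available and $\tau\le M_i-\Gamma_i$, the trial of every $p\in Q_i$ would succeed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v,p\in V_i^*$ we have $\dist(v,p)^z\le2^{z-1}(a^*(v)^z+a^*(p)^z)$. So the average of $\sum_{v\in V_i^*}\dist(v,p)^z$ over $p\in V_i^*$ is at most $2^z\OPT_i$. By Markov's inequality, $|Q_i|\ge\frac{\eps}{1+\eps}|V_i^*|\ge\frac\eps2|V_i^*|$.

Now let $p\in Q_i$. Since $a(v)\le\dist(v,p)+a(p)$ and $B_i<A_i$, Minkowski's inequality gives
\[
A_i^{1/z}\le\frac{A_i^{1/z}}{1+\eps}+|V_i^*|^{1/z}a(p).
\]
Hence $a(p)^z\ge(\eps/2)^zA_i/|V_i^*|$. Summing over $Q_i$ proves (a).

(b) Let $\ell$ and $\ell'$ be the labels before and after the insertion of $p$. No term of $\Phi$ increases, and $\ell'\le b$. Therefore
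\begin{align*}
\gain(p)&\ge\sum_{v\in V_i^*}\big(\min(a(v),\ell(v))^z-\min(a(v),\ell'(v))^z\big),\\
\loss(c_i)&\le\Lambda_i+\sum_{v\in V_i^*}\big(\ell'(v)^z-a(v)^z\big)^+ .
\end{align*}
Combining these by \eqref{eq:split}, and bounding $\ell'$ by \eqref{eq:label}, we obtain
\[
(1-\eps)\gain(p)-\loss(c_i)\ge(1-\eps)(A_i-\Gamma_i)-\sum_{v\in V_i^*}\ell'(v)^z-\Lambda_i\ge M_i-\Gamma_i\ge\tau.\qedhere
\]
\end{proof}

\begin{lemma}[Collecting the margin]\label{lem:collect}
$\E[M]\le10\,\E[\Gamma]+3\eps^2A$.
\end{lemma}

\begin{proof}
Call a round \emph{rich} if, given the state at its start, a single drawn vertex would succeed with probability at least $\mu$. A rich round fails with probability at most $e^{-\mu s}$, and there are at most $n+q$ rounds. So with probability at least $1-\eps^2$, no rich round fails. Since $M\le A$ always, it suffices to show that $M\le10\Gamma+2\eps^2A$ on this event.

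The indices with $M_i<\eps^2A/n$ contribute at most $\eps^2A$ to $M$. For every other $i$ with $c_i\in R$, the choice of $q$ provides a stage whose threshold $\tau_i$ satisfies $M_i/4<\tau_i\le M_i/2$. Consider the round that ends this stage. There are three cases.

\smallskip
\noindent{\bf Case 1: $\Gamma_i>M_i/2$.} These indices contribute at most $2\Gamma$.

\smallskip
\noindent{\bf Case 2: $c_i$ is no longer available.} Then it was removed in this stage or an earlier one, by a swap of gain at least $\tau_i>M_i/4$. By (P1), these indices contribute at most $8\Gamma$.

\smallskip
\noindent{\bf Case 3: neither holds.} By Lemma~\ref{lem:cand}(b), every vertex of $Q_i$ would succeed in this round. The round fails, so it is not rich. The sets $Q_i$ are disjoint, so by Lemma~\ref{lem:cand}(a) the indices of this case that share one stage satisfy $(\eps/2)^{z+1}\sum_iA_i\le\mu A$. As $M_i\le A_i$ and there are $q$ stages, these indices contribute at most $q\mu A/(\eps/2)^{z+1}=\eps^2A$.
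\end{proof}

\subsection{Performance guarantees of the local search}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
By Lemma~\ref{lem:phase}, no phase increases the cost. If a phase starts with $A\ge(\alpha_z+\delta)\OPT$, then $\E[\Gamma]\ge\eps^2A/10$ by Lemmas~\ref{lem:margin} and~\ref{lem:collect}. Its output then has expected cost at most $(1-\eps^3/10)A$.

Let $Y_j$ be the cost after $j$ phases if this is at least $(\alpha_z+\delta)\OPT$, and let $Y_j=0$ otherwise. We have shown that $\E[Y_{j+1}]\le(1-\eps^3/10)\,\E[Y_j]$. Moreover $Y_0\le nU^z$, and a nonzero $Y_j$ is at least $1$. Hence
\[
\Pr[Y_j\ne0]\le nU^ze^{-j\eps^3/10},
\]
which is at most $n^{-\gamma}$ for some $j=O(\log n)$. The time bound follows from Lemma~\ref{lem:phase}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Clustering on general graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
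The case $k=n$ is trivial. Otherwise, apply Proposition~\ref{prop:weights} with $\alpha=\alpha_z+\delta/2$ and with $\eta$ so small that $(1+\eta)^z\alpha\le\alpha_z+\delta$. Then apply Theorem~\ref{thm:LS} with $\delta/2$ in place of $\delta$.
\end{proof}

\subsection{Clustering in metric spaces with sparse spanners}

A \emph{$\kappa$-spanner} of a finite set $X$ in a metric space is a weighted graph on $X$ whose distances lie between $1$ and $\kappa$ times the true distances. Restricting the centers to $X$ raises the optimum by a factor of at most $2^z$, by the averaging in the proof of Lemma~\ref{lem:cand}(a). So Theorem~\ref{thm:graph}, applied to a $\kappa$-spanner with $m$ edges, gives an $O(\kappa^z)$-approximation in time $O(m\log^6n)$. This applies equally to the $\ell_p$, Jaccard and doubling spanners used in \cite{JJLL25}.

For Euclidean space we use the spanner of Har-Peled, Indyk and Sidiropoulos, whose construction is recalled in Appendix~\ref{app:spanner}. As usual, distances are scaled to lie in $[1,\Delta]$, and $\log\Delta$ stands for $1+\log_2\Delta$.

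\begin{proposition}[Euclidean spanners \cite{HIS13}]\label{prop:spanner}
For every constant $\kappa\ge2$, a $6\kappa$-spanner of $n$ points in $\R^d$ with $O(n^{1+4/\kappa^2}\log\Delta)$ edges can be computed with high probability in time $dn^{1+4/\kappa^2+o(1)}\log\Delta$.
\end{proposition}

\begin{corollary}[Euclidean clustering]\label{cor:euclid}
For every constant $c\ge1$, an $O(c^z)$-approximation to Euclidean \kzC{} can be computed with high probability in time $O(dn^{1+1/c^2}\log\Delta)$.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:graph} on the spanner of Proposition~\ref{prop:spanner} with $\kappa=3c$.
\end{proof}

Taking $z=2$ and replacing $c$ by $\sqrt c$ proves Theorem~\ref{thm:euclid}.

\appendix

\section{Missing Proof in Section~\ref{sec:prelim}}\label{app:weights}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
This is the standard clipping of weights, also used in \cite{JJLL25}. By Kruskal's algorithm, find the least edge weight $\omega$ such that the edges of weight at most $\omega$ leave at most $k$ components. A solution with a vertex in each component costs at most $n(n\omega)^z$, so we are done if $\omega=0$. The edges of weight less than $\omega$ leave more than $k$ components, so every solution has a vertex at distance at least $\omega$ from it. Thus
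\[
\omega\le\OPT^{1/z}\le n^2\omega .
\]

Move each weight to the nearest point of the interval $[\eta\omega/n^2,\ 3\alpha n^2\omega]$. After rescaling, Assumption~\ref{ass} holds. Before rescaling, no distance has grown by more than $\eta\omega/n$. By Minkowski's inequality, the new optimum $\OPT'$ satisfies
\[
(\OPT')^{1/z}\le\OPT^{1/z}+\eta\omega\le(1+\eta)\OPT^{1/z}\le2n^2\omega .
\]
In an $\alpha$-approximate solution for the new weights, every vertex is therefore within new distance $2\alpha n^2\omega$ of a center. The corresponding paths use no edge whose weight was lowered. So the original cost of this solution is at most its new cost, which is at most $\alpha(1+\eta)^z\OPT$.
\end{proof}

\section{Missing Proof in Section~\ref{sec:app}}\label{app:spanner}

\begin{proof}[Proof of Proposition~\ref{prop:spanner}]
We use the following result of Andoni and Indyk \cite{AI06}. For each $r>0$ there is a distribution of hash functions on $\R^d$, which can be sampled and evaluated in time $dn^{o(1)}$. Under it, points at distance at most $r$ collide with probability at least $p_1$, and points at distance at least $\kappa r$ collide with probability at most $p_2$, where
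\[
p_1=n^{-o(1)},\qquad p_2=1-\Omega(1),\qquad \frac{\ln p_1}{\ln p_2}\le\frac1{\kappa^2}+o(1).
\]
Concatenate $\lceil3\ln n/\ln(1/p_2)\rceil$ independent such functions. The two collision probabilities become at least $n^{-3/\kappa^2-o(1)}$ and at most $n^{-3}$.

For each $r=1,2,4,\dots,2^{\lceil\log_2\Delta\rceil}$, repeat the following $\lceil n^{4/\kappa^2}\rceil$ times. Hash the points by a fresh concatenated function, and join each bucket by a star whose edges have their true lengths. Finally add one star on all the points, so that the graph is always connected, and discard repeated edges. The size and time bounds are immediate.

Let $r/2<\|u-v\|_2\le r$. In one repetition at scale $r$, with probability at least $n^{-3/\kappa^2-o(1)}-n^{-2}$, the points $u$ and $v$ share a bucket that lies within distance $\kappa r$ of $u$. Its star then joins them by a path of length at most $(2\kappa+1)r\le6\kappa\|u-v\|_2$. All repetitions fail with probability at most $\exp(-n^{1/\kappa^2-o(1)})$, and a union bound over the pairs completes the proof.
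\end{proof}

\end{document}
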